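\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\vol}{vol}

\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[A short proof of local monotonicity of volume]
{A short proof of the local monotonicity of volume
with respect to boundary distances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ivanov's theorem that, near a simple
Riemannian or Finsler metric on $D^n$, increasing the boundary
distances cannot decrease the Holmes--Thompson volume.
We label geodesics by Euclidean chords, so that the scattering maps
of all metrics become one and the same reflection.
Symmetry under this reflection controls the short geodesics,
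and the theorem follows from Santal\'o's formula and Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=D^n$ be the closed unit ball in $\R^n$ and $S$ its boundary sphere.
We deal with \textit{simple} metrics on $D$, those for which $S$ has
positive definite second fundamental form and every geodesic is a
shortest path free of conjugate points.
The distances between points of $S$ with respect to a metric $g$
form its \textit{boundary distance function} $bd_g\colon S\times S\to\R$.

Simple metrics with equal boundary distances have equal volumes,
by Santal\'o's formula. The minimal filling conjecture of Burago and Ivanov
\cite{BI10} predicts much more: a metric whose boundary distances dominate
those of a simple metric $g$ cannot have smaller volume than~$g$.
The known cases include two-dimensional discs compared with other
discs \cite{I11}, flat metrics \cite{Gromov},
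metrics close to a flat or a hyperbolic one \cite{BI10,BI13},
and thin tubular neighborhoods \cite{HSS}.
For two nearby metrics, the inequality was obtained under a curvature
restriction by Croke, Dairbekov and Sharafutdinov \cite{CDS},
and in general by Ivanov \cite{I13}.
The purpose of this note is to give a simpler proof of Ivanov's result.

\begin{theorem}[\cite{I13}]
\label{t-riemannian}
Let $g_0$ be a simple Riemannian metric on $D$.
If Riemannian metrics $g$ and $g'$ are sufficiently $C^\infty$-close
to $g_0$ and $bd_{g'}\ge bd_g$, then $\vol(D,g')\ge\vol(D,g)$.
\end{theorem}

The proof in \cite{I13} builds an auxiliary Finsler metric which
majorizes $g$ and has the volume of $g'$. It needs enveloping functions
and a diffeomorphism between the unit tangent bundles of the two metrics,
whose smoothness is derived from Whitney's theorem on even functions.
We use none of these. Our starting point is an identity of
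Koehler \cite{K}, which expresses the difference of the volumes as the
integral of $bd_{g'}-bd_g$ against a certain differential form.
The difficulty is to determine the sign of this form near the diagonal
of $S\times S$, where the distances are not smooth.
We replace pairs of boundary points by pairs (boundary point, direction
of a Euclidean chord). On the resulting closed manifold everything is
smooth, and the diagonal becomes the fixed hypersurface of a reflection
which does not depend on the metric. The form is invariant under
the reflection, so it vanishes on this hypersurface.
For $g=g'=g_0$ it has a simple zero there and no other zeros.
Hence a small perturbation does not change its sign anywhere.

The argument is the same for Finsler metrics, and we present it in that
generality. By a \textit{Finsler metric} we mean a function
$\phi(x,v)$ on the tangent bundle which is positively homogeneous of
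degree one in $v$ and, for $v\ne0$, is positive and smooth with positive
definite Hessian $\pd_v^2(\phi^2)$. Reversibility is not assumed, so
$bd_\phi$ need not be symmetric. The definition of simplicity is unchanged.
The \textit{Holmes--Thompson volume} $\vol(D,\phi)$ is the
symplectic volume of the bundle of dual unit balls in $T^*D$,
divided by the Euclidean volume $b_n$ of the unit ball in~$\R^n$.
For a Riemannian metric it is the usual volume,
so Theorem~\ref{t-riemannian} is contained in the next one.

\begin{theorem}[\cite{I13}]
\label{t-finsler}
Let $\phi_0$ be a simple Finsler metric on $D$.
Then $\phi_0$ has a neighborhood $\U$ in the $C^\infty$ topology such that
$$
 \phi,\phi'\in\U,\quad bd_{\phi'}\ge bd_\phi
 \quad\Longrightarrow\quad
 \vol(D,\phi')\ge\vol(D,\phi).
$$
\end{theorem}

The proof also shows that the two volumes are equal only if
$bd_{\phi'}=bd_\phi$.

\begin{remark}
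Koehler's identity \cite[Proposition 3.1]{K} is stated for reversible
metrics and extends a two-dimensional formula of Croke and Dairbekov
\cite{CD}. We prove the version we need in Lemma~\ref{l-identity}.
Koehler deduces the volume inequality when the boundary distance
functions are close in a strong $C^2$ sense, which forces the metrics
to agree along the boundary. As he points out, his estimates near the
diagonal do not yield a lower bound for the form in question.
That bound is our Lemma~\ref{l-sign}, and the symmetry argument proving it
is, to our knowledge, the new step.
\end{remark}

\begin{remark}
Euclidean chords also serve as a reference in the appendix of \cite{I13}.
Viewing the scattering map as a smooth involution of the whole boundary
of the unit tangent bundle is standard in integral geometry, see
e.g.\ \cite{PU}. The manifold $N_+$ below is the usual blow-up of
$S\times S$ along the diagonal.
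\end{remark}

Section \ref{sec-chords} sets up the parametrization by chords,
and section \ref{sec-proof} contains the proof of Theorem~\ref{t-finsler}.

\section{Geodesics and chords}
\label{sec-chords}

We assume that $n\ge2$. (For $n=1$ the volume is the mean of the two
distances between the endpoints of $D$.)
The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to the
Euclidean structure.

Extend $\phi_0$ to a Finsler metric on $\R^n$ which is Euclidean outside
a compact set. Apply a continuous linear extension operator for smooth
functions \cite{Seeley} to $\phi-\phi_0$, and cut off.
This extends every $\phi$ near $\phi_0$ in the same manner, continuously
in~$\phi$. From now on $\phi$ ranges over a neighborhood of $\phi_0$
in which this is possible and all metrics are simple.
(It is a standard fact that simplicity is an open condition; the reason
is recalled in Remark~\ref{r-open}.)

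Geodesics have constant nonzero speed, not necessarily equal to~1, and
$\gamma_{x,w}\colon\R\to\R^n$ is the geodesic with initial point $x$ and
initial velocity~$w$. Simplicity gives the following two properties.

(a) For distinct $p,q\in D$ there is exactly one geodesic segment in $D$
from $p$ to~$q$. It is a shortest path in $D$ and has no conjugate points.

(b) If a geodesic $\gamma$ is tangent to $S$ at $t=0$, then the function
$h(t)=\frac12|\gamma(t)|^2$ satisfies $\ddot h(0)>0$.

By (a), every geodesic leaves $D$ in both time directions.
By (b), a geodesic segment in $D$ can meet $S$ only at its endpoints,
and only transversally.

Let $UD$ be the unit tangent bundle of $(D,\phi)$.
On the unit tangent bundle of $(\R^n,\phi)$ consider the Hilbert form
$\lambda=\sum_i \frac{\pd\phi}{\pd v_i}\,dx_i$, which is the pull-back of the
tautological 1-form under the Legendre transform. Recall (see
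e.g.\ \cite{Shen}) that $\lambda$ is a contact form, that the geodesic flow
$G^t$ preserves $\lambda$, that its generator $X$ satisfies $\lambda(X)=1$,
and that
\begin{equation}
\label{e-vol}
 \vol(D,\phi)=c_n\int_{UD}|\lambda\wedge(d\lambda)^{n-1}|,
 \qquad c_n=\frac1{n!\,b_n}.
\end{equation}

Now we introduce the objects that do not depend on the metric.
Let $N=S\times S$. We think of $z=(x,\theta)\in N$ as a boundary point $x$
and a direction~$\theta$. The line through $x$ in this direction meets $S$
again at the point
$$
 y=x+r\theta,\qquad\text{where}\quad r=r(z)=-2\langle x,\theta\rangle .
$$
Put $N_+=\{r\ge0\}$ and $\Gamma=\{r=0\}$. Since $dr\ne0$ along $\Gamma$,
the set $N_+$ is a compact manifold with boundary~$\Gamma$.
Define $\sigma\colon N\to N$ by $\sigma(x,\theta)=(y,\theta)$.
This is a smooth involution, it fixes $\Gamma$ pointwise,
and $r\circ\sigma=-r$.

Given $\phi$, we attach to every $z\in N$ a vector $w=w_\phi(z)\ne0$.
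If $r=0$, let $w=\theta$. If $r\ne0$, let $w$ be the vector
such that $\gamma_{x,w}(r)=y$ and $\gamma_{x,w}$ stays in $D$ between the
times $0$ and~$r$. It exists and is unique by (a).
Note that for $r<0$ this segment runs from $y$ to~$x$,
so no geodesic is ever reversed.

\begin{lemma}
\label{l-smooth}
The map $w_\phi\colon N\to\R^n\setminus\{0\}$ is smooth, and it depends
continuously on $\phi$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Since $\gamma_{x,w}(r)-x=r\int_0^1\dot\gamma_{x,w}(sr)\,ds$,
the vector $w=w_\phi(z)$ solves the equation
\begin{equation}
\label{e-implicit}
 E_\phi(x,w,r):=\int_0^1\dot\gamma_{x,w}(sr)\,ds=\theta ,
\end{equation}
both for $r\ne0$ and for $r=0$. The map $E_\phi$ is smooth on
$\{w\ne0\}$ and depends continuously on $\phi$, with all derivatives,
on compact sets. At our solution $\pd_wE_\phi$ is invertible:
it is the identity if $r=0$, and otherwise it equals
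$r^{-1}\pd_w\gamma_{x,w}(r)$ and there are no conjugate points.

Next, $w_\phi(z)$ is continuous in the pair $(\phi,z)$.
Indeed, let $(\phi_k,z_k)\to(\phi,z)$.
The $\phi_k$-norm of $w_{\phi_k}(z_k)$ is either $\phi_k(x_k,\theta_k)$
or the ratio of the Finsler and Euclidean distances between two points
of~$D$. So these vectors stay in a compact subset of $\R^n\setminus\{0\}$.
Any limit point solves \eqref{e-implicit} and defines a geodesic
which stays in $D$ between the times $0$ and $r$; hence it is $w_\phi(z)$.

By the implicit function theorem, a continuous solution of
\eqref{e-implicit} along which $\pd_wE_\phi$ is invertible is smooth.
Implicit differentiation shows that its derivatives are continuous
in $(\phi,z)$ as well, and $N$ is compact.
\end{proof}

Define a map $u\colon N\to\pd UD$, a function $\tau$, and forms $\alpha$
and $\omega$ on $N$ by
$$
 u(z)=\Bigl(x,\frac w{\phi(x,w)}\Bigr),\qquad
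 \tau=r\,\phi(x,w),\qquad \alpha=u^*\lambda,\qquad \omega=d\alpha .
$$
By Lemma \ref{l-smooth}, $\tau$, $\alpha$ and $\omega$ are smooth
and depend continuously on~$\phi$. On $N_+$ we have $\tau=bd_\phi(x,y)$,
and $\tau=0$ on~$\Gamma$.

The map $\Phi(z,t)=G^t(u(z))$, defined on $N\times\R$, satisfies
$\Phi^*\lambda=\alpha+dt$, because the flow preserves $\lambda$ and
$\lambda(X)=1$. The points $z$ and $\sigma(z)$ describe the two ends of the
same oriented geodesic, that is, $u(\sigma(z))=\Phi(z,\tau(z))$. Therefore
\begin{equation}
\label{e-sigma}
 \sigma^*\alpha=\alpha+d\tau,\qquad \sigma^*\omega=\omega .
\end{equation}

\begin{lemma}
\label{l-fold}
We have $\omega^{n-1}=r\mu$, where $\mu$ is a smooth nowhere vanishing
form of top degree on $N$. Moreover,
\begin{equation}
\label{e-santalo}
 \vol(D,\phi)=c_n\int_{N_+}\tau\,|\omega^{n-1}| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu(x,v)=\langle x,v\rangle$ for $(x,v)\in\pd UD$.
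Let $\gamma$ be the geodesic with initial vector $u(z)$, and
$h=\frac12|\gamma|^2$. Then $\dot h(0)=\nu(u(z))$ and $h(\tau)=h(0)$,
so Taylor's formula gives
\begin{equation}
\label{e-nu}
 \nu\circ u=-\kappa\tau,\qquad
 \kappa=\int_0^1(1-s)\,\ddot h(s\tau)\,ds .
\end{equation}
The function $\kappa$ is smooth and positive on $N$. On $\Gamma$ this
is (b). Off $\Gamma$ it holds because $u(z)$ points strictly inwards
if $\tau>0$ and strictly outwards if $\tau<0$.
Thus $\nu\circ u$ equals $r$ times a smooth negative function.

It follows that $u$ is a local diffeomorphism. Along $\Gamma$, the restriction
$u|_\Gamma$ is an embedding since $w=\theta$ there, and $d(\nu\circ u)$
is a nonzero multiple of $dr$; so $du$ is injective.
Off $\Gamma$, the map $u$ has a smooth inverse defined on $\{\nu\ne0\}$:
the other endpoint $y$ of the maximal geodesic segment in $D$
depends smoothly on $(x,v)$ by transversality, and
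$\theta=\pm(y-x)/|y-x|$ with the sign of~$-\nu$.

Near $\pd UD$ write $\lambda\wedge(d\lambda)^{n-1}=d(\frac12|x|^2)\wedge\mu_1$.
Then $\mu_1$ restricts to a volume form on $\pd UD$.
Contracting with $X$ and restricting to $\pd UD$, we get
$(d\lambda)^{n-1}=\nu\mu_1$ there.
Hence $\omega^{n-1}=(\nu\circ u)\,u^*\mu_1$, which proves the first claim.

Finally, $\Phi$ maps the set $\{(z,t): r(z)>0,\ 0<t<\tau(z)\}$
bijectively onto the interior of $UD$, and
$\Phi^*(\lambda\wedge(d\lambda)^{n-1})=dt\wedge\omega^{n-1}$.
So \eqref{e-vol} turns into Santal\'o's formula \eqref{e-santalo}.
\end{proof}

\begin{remark}
\label{r-open}
Equation \eqref{e-implicit} also shows why simplicity is an open condition.
Property (b) is clearly open, and it ensures that shortest paths in $D$
are geodesics. Let $\phi_k\to\phi_0$ and take any nonconstant
$\phi_k$-geodesic segments in~$D$. Their lengths are bounded, since
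those of $\phi_0$-geodesics in $D$ are. So a subsequence converges to a
$\phi_0$-shortest path or shrinks to a point. In either case the length
is comparable to the Euclidean distance between the endpoints.
Hence the segments give solutions of \eqref{e-implicit}, now with $x\in D$
and $r>0$, which subconverge to the solution for $\phi_0$ determined by the
limit of $(x,\theta,r)$. There $\pd_wE_{\phi_0}$ is invertible.
By the implicit function theorem, for large $k$ the $\phi_k$-geodesic
segments in $D$ have no conjugate points and are determined by their
endpoints. In particular, they are shortest paths.
\end{remark}

\section{Proof of Theorem \ref{t-finsler}}
\label{sec-proof}

Let $\tau,\alpha,\omega$ and $\tau',\alpha',\omega'$ correspond to two
metrics $\phi$ and $\phi'$ near $\phi_0$. Let $\mu_0$ be the form
provided by Lemma \ref{l-fold} for $\phi_0$, and orient $N$ by~$\mu_0$.
Consider the forms of top degree
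$$
 \Omega_k=\omega^k\wedge(\omega')^{n-1-k},\qquad k=0,\dots,n-1,
$$
and their sum $\Omega=\Omega_0+\dots+\Omega_{n-1}$.

\begin{lemma}
\label{l-identity}
$\displaystyle
 \int_{N_+}\tau'(\omega')^{n-1}-\int_{N_+}\tau\,\omega^{n-1}
 =\int_{N_+}(\tau'-\tau)\,\Omega$.
\end{lemma}

\begin{proof}
The form $\eta=\sum_{k=0}^{n-2}\omega^k\wedge(\omega')^{n-2-k}$ is closed
and $\sigma$-invariant, and
$\Omega=(\omega')^{n-1}+\omega\wedge\eta=\omega^{n-1}+\omega'\wedge\eta$.
Hence
$$
 \tau'(\omega')^{n-1}-\tau\,\omega^{n-1}
 =(\tau'-\tau)\,\Omega+(\tau\omega'-\tau'\omega)\wedge\eta ,
$$
and we have to show that the last term integrates to zero.

Let $s_1,\dots,s_{n-1}$ be local coordinates of the point $x\in S$.
The forms $\alpha$ and $\alpha'$ are linear combinations of the $ds_i$,
so every term of $\omega$ and of $\omega'$ contains some~$ds_i$.
Thus every term of $\alpha\wedge\alpha'\wedge\eta$ contains $n$ such factors,
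and $\alpha\wedge\alpha'\wedge\eta=0$.
Applying $\sigma^*$ we get $\beta\wedge\beta'\wedge\eta=0$, where
$\beta=\sigma^*\alpha$ and $\beta'=\sigma^*\alpha'$.
By \eqref{e-sigma}, $d\tau=\beta-\alpha$, $d\tau'=\beta'-\alpha'$
and $d\beta=\omega$, so
$$
 d(\tau\alpha'-\tau'\beta)
 =\tau\omega'-\tau'\omega-\alpha\wedge\alpha'+\beta\wedge\beta' .
$$
Therefore $(\tau\omega'-\tau'\omega)\wedge\eta$ is the exterior derivative of
$(\tau\alpha'-\tau'\beta)\wedge\eta$. The latter form vanishes on
$\pd N_+=\Gamma$, where $\tau=\tau'=0$, and Stokes' theorem applies.
\end{proof}

\begin{lemma}
\label{l-sign}
If $\phi$ and $\phi'$ are sufficiently close to $\phi_0$, then
$\Omega_k\ge\frac12r\mu_0$ on $N_+$ for all~$k$.
\end{lemma}

\begin{proof}
At a point $z\in\Gamma$ the differential $d_z\sigma$ is the identity on
$T_z\Gamma$ and changes the sign of $dr$, so its determinant is~$-1$.
But $\sigma^*\Omega_k=\Omega_k$ by \eqref{e-sigma}.
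Hence $\Omega_k$ vanishes at every point of~$\Gamma$.

Write $\Omega_k=(r+e_k)\mu_0$. The function $e_k$ vanishes on $\Gamma$,
and it is identically zero if $\phi=\phi'=\phi_0$.
Since $\omega$ and $\omega'$ depend continuously on the metrics,
we have $|de_k|\le\frac12$ on $N$ whenever $\phi$ and $\phi'$
are close enough to~$\phi_0$. Here $N=S\times S$ carries the product of the
round metrics. The distance from $(x,\theta)$ to $\Gamma$ is at most
$\arcsin|\langle x,\theta\rangle|\le|r|$, so $|e_k|\le\frac12|r|$.
\end{proof}

Now let $\U$ be a neighborhood of $\phi_0$ in which Lemma \ref{l-sign}
holds, and let $\phi,\phi'\in\U$ satisfy $bd_{\phi'}\ge bd_\phi$.
Then $\tau'\ge\tau$ on~$N_+$. The forms $\omega^{n-1}=\Omega_{n-1}$ and
$(\omega')^{n-1}=\Omega_0$ are nonnegative on $N_+$, so the absolute value
in \eqref{e-santalo} can be dropped for both metrics.
Lemmas \ref{l-identity} and \ref{l-sign} give
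$$
 \vol(D,\phi')-\vol(D,\phi)
 =c_n\int_{N_+}(\tau'-\tau)\,\Omega
 \ge\frac{n\,c_n}2\int_{N_+}(\tau'-\tau)\,r\mu_0\ge0 .
$$
The last integral vanishes only if $\tau'=\tau$ on $N_+$,
that is, only if $bd_{\phi'}=bd_\phi$.
Theorem~\ref{t-finsler} is proved.
\qed

\begin{thebibliography}{99}

\bibitem{BI10}
D.~Burago and S.~Ivanov,
\textit{Boundary rigidity and filling volume minimality of metrics close
to a flat one}, Ann. of Math. (2) \textbf{171} (2010), 1183--1211.

\bibitem{BI13}
D.~Burago and S.~Ivanov,
\textit{Area minimizers and boundary rigidity of almost hyperbolic metrics},
Duke Math. J. \textbf{162} (2013), 1205--1248.

\bibitem{CD}
C.~Croke and N.~Dairbekov,
\textit{Lengths and volumes in Riemannian manifolds},
Duke Math. J. \textbf{125} (2004), 1--14.

\bibitem{CDS}
C.~Croke, N.~Dairbekov and V.~Sharafutdinov,
\textit{Local boundary rigidity of a compact Riemannian manifold with
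curvature bounded above},
Trans. Amer. Math. Soc. \textbf{352} (2000), 3937--3956.

\bibitem{Gromov}
M.~Gromov, \textit{Filling Riemannian manifolds},
J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{HSS}
T.~Hershko, L.~Soldevilla Estrada and A.~Song,
\textit{Boundary rigidity of thin bands}, arXiv:2612.17035.

\bibitem{I11}
S.~Ivanov, \textit{Filling minimality of Finslerian 2-discs},
Trudy Mat. Inst. Steklova \textbf{273} (2011), 192--206; arXiv:0910.2257.

\bibitem{I13}
S.~Ivanov, \textit{Local monotonicity of Riemannian and Finsler volume
with respect to boundary distances},
Geom. Dedicata \textbf{164} (2013), 83--96; arXiv:1109.4091.

\bibitem{K}
H.~Koehler, \textit{On filling minimality of simple Finsler manifolds},
Rev. Mat. Iberoam. \textbf{30} (2014), 331--348; arXiv:1107.1650.

\bibitem{PU}
L.~Pestov and G.~Uhlmann,
\textit{Two dimensional compact simple Riemannian manifolds are boundary
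distance rigid}, Ann. of Math. (2) \textbf{161} (2005), 1093--1110.

\bibitem{Seeley}
R.~Seeley, \textit{Extension of $C^\infty$ functions defined in a half space},
Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{Shen}
Z.~Shen, \textit{Lectures on Finsler geometry},
World Scientific, Singapore, 2001.

\end{thebibliography}

\end{document}
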